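\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}

\title[Localization for off-diagonal disorder]{Anderson Localization for Lattices With Strong Off-Diagonal Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

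\begin{abstract}
We establish Anderson localization at strong disorder, in every dimension, for the random hopping model, which has independent off-diagonal entries and no potential. On a non-bipartite lattice the whole spectrum is localized. On $\bbZ^d$ localization holds outside a window around zero whose width is superexponentially small in the disorder strength. The proof rescales the operator by the dual variables of an optimal fractional matching.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that purely off-diagonal disorder can localize the entire spectrum in any dimension. On a graph $\Gamma=(\cV,\cE)$ we consider the random hopping operator
\begin{equation}\label{H}
(H\psi)(x):=\sum_{y\sim x}t_{xy}\psi(y),\qquad t_e=\pm e^{\kappa w_e},\quad e\in\cE.
\end{equation}
The weights $w_e$ are i.i.d., the signs are fixed arbitrarily, and $\kappa\geq1$ is the strength of the disorder. (Multiplying $H$ by a coupling constant would only change the unit of energy.) Uniform, Gaussian, and exponential weights give log-uniform, log-normal, and power-law distributed hopping, respectively, and all three are covered. By a \emph{lattice} we mean the Cayley graph of $\bbZ^d$ with respect to a finite symmetric generating set. The triangular and face-centered cubic lattices are non-bipartite examples. Our main result reads as follows.

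\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}; in particular, $\Gamma$ may be any lattice.

$(i)$ If $\Gamma$ is a non-bipartite lattice, or more generally satisfies \eqref{frus}, then $H$ is localized in $\Sigma:=\bbR$ for all sufficiently large $\kappa$.

$(ii)$ For every $\Gamma$ and every $a\geq1$, $H$ is localized in $\Sigma:=\{E:|E|>e^{-a\kappa}\}$ for all sufficiently large $\kappa$.

Here localization means that, almost surely, $H$ has pure point spectrum in $\Sigma$ with a basis of exponentially decaying eigenfunctions, and that for some $C,\mu>0$,
\begin{equation}\label{dyn}
\bbE\sup_{\tau\in\bbR}\big|\langle\delta_x,e^{-i\tau H}1_\Sigma(H)\delta_y\rangle\big|\leq Ce^{-\mu\dist(x,y)},\quad x,y\in\cV.
\end{equation}
\end{theorem}

For a random potential, localization at strong disorder goes back to \cite{FS,AM}. Recent work treats Bernoulli potentials near the spectral edge in all dimensions \cite{LLZ} and arbitrarily weak uniform potentials in the plane \cite{OAI}. The model \eqref{H}, which originates with Dyson \cite{Dy}, is much less understood. Localization is known in one dimension \cite{DSS}. In higher dimensions the results known to us are confined to spectral edges or extreme energies; see \cite{AM,Fa,FK,KN}. Economou and Antoniou \cite{EA,AE} predicted that off-diagonal disorder alone cannot produce an Anderson transition, the states in the middle of the band remaining extended. Numerical support came from \cite{WS,CRS}, while \cite{GC} reports a transition near zero for logarithmic disorder with random fluxes. These computations concern bipartite lattices.

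Part $(i)$ shows that, as a general principle, the prediction is false. Part $(ii)$ shows that on $\bbZ^d$ any extended states are confined to a vanishing fraction of the density of states as $\kappa\to\infty$. On a bipartite lattice our Green's function bound cannot extend to $E=0$; see Theorem \ref{bip} for both statements. We do not determine the spectral type inside the remaining window.

The difficulty is that large $\kappa$ does not make the hopping small. For uniform weights and large $a$, every $|t_e|$ exceeds the smallest energies in $\Sigma$ by an exponentially large factor. Hence neither a Neumann series nor a percolation argument for the strong bonds is available. Motrunich, Damle, and Huse \cite{MDH} observed that, in the bipartite case, the limit $\kappa\to\infty$ is governed by optimal dimer coverings. We work with coverings by dimers and odd cycles, and rescale $H-z$ by the dual variables of this optimization problem. This is the Hungarian scaling of numerical linear algebra \cite{ON}. Our main task is to show that the large entries of the rescaled matrix do not percolate.

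For this we need a quantitative locality estimate for the optimal covering, uniformly in the energy. Locality of optimal matchings has been studied in \cite{KR,LS,KL}, and the idea of forcing an alternating path to end by changing nearby weights appears in \cite{KR}. Those results do not give the rate we need, nor do they allow odd cycles, which are responsible for localization near $E=0$. The last part of the proof adapts the fractional moment method \cite{AM,ASFH}. It uses resampling as in \cite{AENSS}, moment comparison for rational functions as in \cite{ESS}, and a second moment bound modeled on that of Graf \cite{Gr}.

\section{The Random Hopping Operator on Graphs of Polynomial Growth}

We write $B(x,r)$ for the closed ball in the graph metric and $N(I)$ for the set of neighbors of $I\subset\cV$.

\begin{hypothesis}\label{hyp}
The graph $\Gamma$ is infinite, connected, and simple, and $|B(x,r)|\leq Cr^d$ for all $x\in\cV$, $r\geq1$. The weights have a density $\rho(w)\leq Ce^{-c|w|}$. This density vanishes outside an open interval $\cI$, bounded or not, and is bounded away from zero on compact subsets of $\cI$.
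\end{hypothesis}

For large $K$, the edges with $w_e>K$ almost surely form only finite clusters. Thus $H$ is a bounded perturbation of a direct sum of finite matrices and is essentially self-adjoint on finitely supported functions. Let $H_\Lambda$ be its restriction to $\Lambda\subset\cV$, let $G_\Lambda:=(H_\Lambda-z)^{-1}$, and let $G:=G_\cV$.

We call $\Gamma$ \emph{frustrated} if, for some $c_0>0$,
\begin{equation}\label{frus}
|N(I)|\geq(1+c_0)|I|\quad\text{for every finite independent set }I.
\end{equation}
Every non-bipartite lattice is frustrated. Indeed, it has generators with $g_1+\dots+g_n=0$ and $n$ odd. Put $b:=|N(I)|-|I|$. For generators $g,g'$, both $I+g$ and $I-g'$ lie in $N(I)$, so $|(I+g+g')\setminus I|\leq b$. Iteration gives $|I|=|(I-g_n)\setminus I|\leq(n-1)b/2$.

If $\Gamma$ is frustrated, fix $n_0$ with $(1+c_0)^{n_0}>\sup_x|B(x,2n_0)|$. Then there are no sets $I_0=\{x\},I_1,\dots,I_{n_0}$ such that
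\begin{equation}\label{grow}
I_j\text{ is independent},\quad I_{j+1}\subset B(x,2j+2),\quad |I_{j+1}|=|N(I_j)|,\quad 0\leq j<n_0.
\end{equation}
Otherwise let $n_0:=1$. In both cases put $r_0:=2n_0$.

Fix $a\geq1$, with $a=1$ in the setting of Theorem \ref{main}$(i)$. A number $h\in\bbR$ is \emph{admissible} if $h\geq-a$ or $\Gamma$ is frustrated. A point $z$ with $\im z>0$ is admissible if $\kappa^{-1}\log|z|$ is. Unless stated otherwise, constants depend only on $\Gamma,\rho,a$, and not on $\kappa,h,z,\Lambda$.

Below, \emph{polynomial} means a nonzero complex polynomial in $n$ of the variables $t_e$, of degree at most two in each. We write $\|Q\|$ for the largest modulus of a coefficient of $Q$. By the Schur complement formula and Cramer's rule, a matrix element of $G_\Lambda$ between finitely supported vectors is zero or a ratio of two polynomials when the other variables are fixed.

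\begin{theorem}\label{poly}
There is $\sigma>0$ such that for $0<s\leq\sigma/\kappa$ and every ratio of polynomials $f=Q_1/Q_2$,
\begin{equation}\label{ratio}
C^{-n}\Big(\frac{\|Q_1\|}{\|Q_2\|}\Big)^s\leq\bbE|f|^s\leq C^n\Big(\frac{\|Q_1\|}{\|Q_2\|}\Big)^s,\qquad
\bbE\Big|\frac{t_e}{f}\frac{\partial f}{\partial t_e}\Big|^{1/2}\leq C.
\end{equation}
Only the upper bound on $\rho$ is used here.
\end{theorem}

\begin{proof}
For $r\in\mathbb C$ put $X_r:=\max(|t|,|r|)/|t-r|$. If $X_r>\lambda\geq2$, then $|\log|t/r||\leq2/\lambda$. Hence $\bbP(X_r>\lambda)\leq C/\lambda$. In one variable $|tf'/f|\leq\sum X_r$, the sum running over at most four zeros and poles. This proves the last bound.

We have $\max(1,|r|)/|t-r|\leq\max(1,|t|^{-1})X_r$. Factoring a polynomial in one variable and using H\"older's inequality, we get $\bbE|Q|^{-2s}\leq C\|Q\|^{-2s}$ if $\sigma$ is small. For $Q=\sum_jQ_{(j)}t_1^j$, integration over $t_1$ therefore gives at most $C|Q_{(j)}|^{-2s}$, where we choose $j$ with $\|Q_{(j)}\|=\|Q\|$. By induction, $\bbE|Q|^{-2s}\leq C^n\|Q\|^{-2s}$. Also $\bbE|Q|^{2s}\leq C^n\|Q\|^{2s}$, since $|Q|\leq\|Q\|\prod(1+|t_e|)^2$. The Cauchy--Schwarz inequality gives the upper bound on $\bbE|f|^s$. The lower bound follows from $\bbE|f|^s\,\bbE|f|^{-s}\geq1$.
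\end{proof}

Next we prove an a priori bound. On a frustrated graph it is uniform as $z\to0$.

\begin{theorem}\label{apriori}
After decreasing $\sigma$, the following holds for $0<s\leq\sigma/\kappa$ and admissible $z$. Let $\Lambda$ contain $B(x,r_0)$ and $B(y,r_0)$, and let $\bbE_{xy}$ denote the average over the weights of the edges inside these balls. Then $\bbE_{xy}|G_\Lambda(x,y;z)|^s\leq C$.
\end{theorem}

\begin{proof}
By polarization it suffices to bound $f:=\langle v,G_\Lambda v\rangle$, where $v=\delta_x\pm\delta_y$ if $x\neq y$, and $v=\delta_x$ otherwise. Note that $\im f>0$. Let $\psi:=G_\Lambda v$ and choose $p\in\{x,y\}$ with $|\psi_p|\geq|f|/2$. With $e$ running over the edges inside the two balls, put
\[
Y:=1+\sum_e\Big|\frac{t_e}{f}\frac{\partial f}{\partial t_e}\Big|,\qquad \Theta:=\max_e\max(|t_e|,|t_e|^{-1}).
\]
Since $G_\Lambda$ is a symmetric matrix, $\partial f/\partial t_{qq'}=-2\psi_q\psi_{q'}$. Thus on these edges
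\begin{equation}\label{prod}
|t_{qq'}\psi_q\psi_{q'}|\leq Y|f|.
\end{equation}
Multiplying the equation $(H_\Lambda-z)\psi=v$ at $p$ by $\psi_p$, we get $|z||\psi_p|^2\leq CY|f|+|\psi_p|$. Hence $|f|\leq CY/|z|$. By \eqref{ratio} this settles the case $|z|\geq e^{-a\kappa}$.

In the remaining case $\Gamma$ is frustrated and $|z|\leq1$. We may assume $|f|\geq1$. Put $\lambda:=(Y\Theta|f|)^{1/2}$ and $I:=\{q\in B(p,r_0):|\psi_q|>\lambda\}$. By \eqref{prod}, $I$ is independent. Suppose $p\in I$. Let $J:=N(I)\cap B(p,r_0-1)$ and $A:=(t_{jq})_{j\in J,\,q\in I}$. The equation for $\psi$ gives $|(A\psi)_j|\leq C\Theta\lambda$ for $j\in J$.

Every maximum matching between $J$ and $I$ covers $p$. Otherwise, start from $I_0=\{p\}$. For $j<n_0$ each vertex of $N(I_j)$ lies in $J$ and is matched, because there is no augmenting path. Letting $I_{j+1}$ be the set of their partners, we obtain the impossible sequence \eqref{grow}.

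The nonzero entries of $A$ are distinct variables. So its rank over the field of rational functions is the size of a maximum matching, and it drops when column $p$ is deleted. Consequently $\delta_p$ is a combination of the rows of $A$ whose coefficients are ratios of minors. Let $Z$ be one plus the sum of the moduli of all ratios of not identically vanishing minors, over all disjoint sets $I,J$ in the two balls. Whether or not $p\in I$, we obtain $|\psi_p|\leq CZ\Theta\lambda$, and so $|f|\leq CZ^2\Theta^3Y$. H\"older's inequality and \eqref{ratio} finish the proof.
\end{proof}

\section{Locality of Optimal Covers}

The parameter $\kappa$ does not appear in this section. Fix a finite set $\Lambda\subset\cV$ and an admissible $h$. Attach to every $p\in\Lambda$ a loop $pp$ of weight $w_{pp}:=h$. The loops and the edges inside $\Lambda$ are called \emph{links}, and a loop counts as an odd cycle.

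A \emph{cover} $m$ of $A\subset\Lambda$ is a partition of $A$ into single edges, called dimers, and odd cycles. Put $m_e:=1$ on dimers, $m_e:=1/2$ on links of cycles, and $m_e:=0$ elsewhere. The weight of $m$ is
\begin{equation}\label{weight}
\sum_{\text{links}}m_ew_e=\frac{h|A|}2+\sum_{\text{edges}}m_e(w_e-h).
\end{equation}
Let $F(A)$ be the largest weight of a cover of $A$. As a function of one edge weight, $F(A)$ is convex with slopes in $\{0,1/2,1\}$. We say that $w$ is \emph{generic} if the numbers $w_e-h$, $e$ an edge, are rationally independent. This holds almost surely, and it makes each optimal cover unique.

A \emph{gauge} is a function $u:\Lambda\to\bbR$ for which every link has nonnegative \emph{slack} $u_p+u_q-w_{pq}$. A link with zero slack is \emph{tight}. The weight of a cover of $A$ is at most $\sum_{p\in A}u_p$, with equality exactly when the cover is tight. We call $u$ \emph{optimal} if $\sum_{p\in\Lambda} u_p=F(\Lambda)$.

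Optimal gauges exist. By the duality theorem for the assignment problem \cite{Ku}, there are functions $u',u''$ with $u'_p+u''_q\geq w_{pq}$ on all oriented links, and a permutation $\pi$ along links with equality for $q=\pi(p)$. For $u=(u'+u'')/2$ the slacks of the links $p\pi(p)$ add up to zero. Splitting the even cycles of $\pi$ into dimers gives a tight cover. The optimal gauges form a compact convex set, and they satisfy
\[
u_o\leq\varphi_o:=F(\Lambda)-F(\Lambda\setminus\{o\}),\quad o\in\Lambda.
\]

We need three more notions. All paths are simple.

1) A \emph{lasso} from $o$ is a path, possibly trivial, from $o$ to a vertex called the \emph{knot}, together with an odd cycle that meets the path only at the knot. If $Y$ is its vertex set, then both $Y$ and $Y\setminus\{o\}$ can be covered by its links, and the two covers differ on each link. The lasso is \emph{active} if, for some gauge $u$, it is tight and $\Lambda\setminus Y$ has a tight cover. Then $u$ is optimal and $u_o=\varphi_o$. For generic $w$, an active lasso is the set of links on which the optimal covers of $\Lambda$ and $\Lambda\setminus\{o\}$ differ. Hence it is unique, and $|\partial\varphi_o/\partial w_e|\geq1/2$ on its edges.

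2) A \emph{lever} from $o$ to $x\neq o$ is a triple $(P,m,u)$, where $u$ is a gauge, $P$ is a tight path from $o$ to $x$, and $m$ is a tight cover of the vertices off $P$. Its \emph{height} is $u_o$. We write $T_x$ for the set of heights of such levers and $|T_x|$ for its Lebesgue measure. The lever is \emph{odd} if $P$ has an odd number of edges; then $u$ is optimal.

3) We use the alternating trees of Edmonds \cite{Ed}. Given $P$ and $m$, start from the tree $P$, rooted at $o$. Its vertices an even number of steps from $x$ are \emph{outer}, and the others are \emph{inner}. If $p$ is outer and a neighbor $q$ off the tree lies on a dimer $qq'$ of $m$, we may add $pq$ and $qq'$, declaring $q$ inner and $q'$ outer. Each inner vertex has exactly one child. A link $pq$ is \emph{closing} if $p$ is outer and $q$ either is outer ($q=p$ is allowed) or lies on an odd cycle of $m$.

A closing link determines a lasso from $o$. It consists of $pq$, the tree path to $p$, and either the tree path to $q$ or the odd cycle through $q$. We cover its complement by pairing the remaining inner vertices with their children and using $m$ off the tree. The same rule covers the complement of the tree path to any outer vertex.

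\begin{theorem}\label{hung}
Let $(P,m,u)$ be an odd lever from $o$ to $x$.

$(i)$ Either some lasso from $o$ is active with the gauge $u$, or there is $v:\Lambda\to\{0,\pm1\}$ with $v_o=1$ such that $(P,m,u+\ve v)$ is a lever for small $\ve>0$. In the second case every vertex in the support of $v$ lies on the path of an odd lever from $o$ with gauge $u$.

$(ii)$ If $u_o<\varphi_o$, then $0<D_x\leq|T_x|$, where
\[
D_x:=F(\Lambda)+F(\Lambda\setminus\{o,x\})-F(\Lambda\setminus\{o\})-F(\Lambda\setminus\{x\}).
\]
\end{theorem}

\begin{proof}
The root $o$ is inner. Grow the tree along tight edges as long as possible. A tight closing link gives an active lasso. If there is none, every tight link at an outer vertex leads to an inner vertex. Then take $v=1$ on inner vertices, $v=-1$ on outer vertices, and $v=0$ elsewhere. This proves $(i)$.

The gauges for which $P$ and $m$ are tight form a compact convex set, on which $u_o+u_x$ equals $g:=F(\Lambda)-F(\Lambda\setminus\{o,x\})$. By $(i)$, the maximum of $u_o$ on this set is $\varphi_o$. Reversing $P$, we see that the maximum of $u_x$ is $\varphi_x$. So the heights fill the interval $[g-\varphi_x,\varphi_o]$, whose length is $D_x$. This proves $(ii)$.
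\end{proof}

A cover defines a permutation $\pi$ which swaps the ends of each dimer and rotates each cycle. The next bound will be applied to such permutations.

\begin{theorem}\label{lower}
Let $K\geq1$. Let $u\geq h/2$ be a function on $B(x,r_0)$ with $u_p+u_q\geq-K$ on the edges of this ball. Suppose that $\pi$ is injective on $B(x,r_0-1)$, with $\dist(p,\pi(p))\leq1$ and $u_p+u_{\pi(p)}\leq\max(K,h)$. Then $u_x\geq-CK$.
\end{theorem}

\begin{proof}
This is clear if $h\geq-a$. Otherwise $\Gamma$ is frustrated and $h<0$. Put $I_0:=\{x\}$ and $I_{j+1}:=\pi(N(I_j))$. By induction, $u\leq u_x+2jK$ on $I_j$. If $u_x<-(r_0+1)K$, all these sets are independent, and we obtain the impossible sequence \eqref{grow}.
\end{proof}

The central step of the paper turns a lever ending at $x$ into a lasso knotted near $x$, at a bounded cost in probability. Fix $o\in\Lambda$ and a nondegenerate compact interval $J_0\subset\cI$. Given a radius $R$ and an interval $J$, call $x$ \emph{$J$-good} if all edges inside $B(x,R)$ have weights in $J$. Let $\cK_x$ be the event that some active lasso from $o$ has its knot in $B(x,R)$.

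\begin{theorem}\label{surgery}
There is $R$ such that, for every compact interval $J$ with $J_0\subset J\subset\cI$ and every $x$ with $B(x,R)\subset\Lambda\setminus\{o\}$,
\[
\bbE\big(|T_x|\,1_{\{x\text{ is $J$-good}\}}\big)\leq C_J\,\bbP(\cK_x).
\]
\end{theorem}

\begin{proof}
Write $J=[\alpha,\beta]$ and $K:=1+\max(|\alpha|,|\beta|)$. Since $J\supset J_0$, we have $K\leq C(\beta-\alpha)$ with $C$ independent of $J$. Choose $0<\ve<(\beta-\alpha)/6$ with $J':=[\alpha-2\ve,\beta+2\ve]\subset\cI$. Let $B':=B(x,R_1)$ and $R:=R_1+r_0+1$, with $R_1$ to be chosen.

Suppose that $x$ is $J$-good, and let $(P,m,u)$ be a lever from $o$ to $x$. We call the edges of $P$ and $m$ \emph{essential}.

{\bf Step 1.} We lower the gauge at $x$ until an obstruction appears. Consider the functions $\wti u\geq h/2$ on $\Lambda$ such that
\begin{itemize}
\item $\wti u-u$ takes values in $\ve\bbZ$, and vanishes off $B'$ and on the odd cycles of $m$;
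\item on edges inside $B(x,R)$ one has $\wti u_p+\wti u_q\geq\alpha$, and also $\wti u_p+\wti u_q\leq\beta$ if the edge is essential.
\end{itemize}
One such function is $u$. Alternate edges of $P$, together with $m$, cover $\Lambda$ or $\Lambda\setminus\{o\}$. So Theorem \ref{lower} gives $\wti u\geq-CK$ on $B(x,R_1+1)$. Every vertex off the odd cycles of $m$ has an essential edge, and hence
\begin{equation}\label{bounded}
|\wti u|\leq CK\quad\text{on $B'$, off the odd cycles of }m,
\end{equation}
with $C$ independent of $J$ and $R_1$. In particular, $\wti u-u$ belongs to a finite set independent of $w$ and of the lever. Fix $\wti u$ with $\wti u_x$ minimal.

Call an edge inside $B(x,R)$ \emph{low} if $\wti u_p+\wti u_q<\alpha+2\ve$. Call it \emph{high} if it is essential and $\wti u_p+\wti u_q>\beta-\ve$. Start from the tree $P$, mark $x$, and apply the following rules as long as possible.
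\begin{itemize}
\item If $p$ is marked and outer, and $pq$ is low and not closing, then $q$ is inner or lies on a dimer off the tree. In the latter case add this dimer to the tree through $pq$. In both cases mark $q$.
\item If $q$ is marked and inner, and $qp'$ is high, mark $p'$. It is outer, because essential edges at tree vertices belong to the tree.
\end{itemize}
Each marked outer vertex is joined to $x$ by a chain of pairs, each consisting of a low edge and a high edge. Along each pair $\wti u$ increases by at least $\beta-\alpha-3\ve\geq(\beta-\alpha)/2$. By \eqref{bounded}, a chain inside $B'$ has at most $C_1$ pairs, with an integer $C_1$ independent of $J$ and $R_1$. Take $R_1:=2C_1+2$. Then no chain has more than $C_1$ pairs, and all marked or added vertices lie in $B'$.

We claim that some marked outer vertex $p$ has a low closing edge $pq$ or satisfies $\wti u_p<h/2+\ve$. Otherwise, lower $\wti u$ by $\ve$ at the marked outer vertices and raise it by $\ve$ at the marked inner vertices. The sums on low edges at marked outer vertices do not change, nor do those on high edges at marked inner vertices. Thus all constraints persist, contrary to the minimality of $\wti u_x$.

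{\bf Step 2.} We change the weights so that a lasso becomes active. By Step 1 we have a closing link, either the edge $pq$ or the loop $pp$. Let $\cL$ be its lasso and $\wti m$ the associated cover of the complement. Branches leave $P$ only at marked vertices, so the knot lies in $B'$.

In the edge case let $e_*:=pq$, and let $W$ be the set of added vertices on $\cL$. In the loop case let $e_*$ be the edge from $p$ to its parent, and let $W$ be the set of added vertices on $\cL$ other than $p$. Divide the edges that meet $B'$, except $e_*$, into three classes:
\begin{itemize}
\item $N_0$ consists of those in neither $\cL$ nor $\wti m$;
\item $N_1$ consists of the edges from vertices of $W$ to their parents;
\item $N_2$ consists of the rest.
\end{itemize}
The edges of $N_2$ are essential. They do not meet $W$, nor do they meet $p$ in the loop case.

For $\theta\in[0,\ve]^W$ define $\widehat u$ by adding $\theta$ to $\wti u$ on $W$ and, in the loop case, replacing $\wti u_p$ by $h/2$. Define new weights $\widehat w$ by making the edges of $N_1\cup N_2\cup\{e_*\}$ tight for $\widehat u$, choosing arbitrary values in $[\alpha-2\ve,\alpha-\ve]$ on $N_0$, and keeping $w$ elsewhere. All new values lie in $J'$. For these weights $\widehat u$ is a gauge, and $\cL$ and $\wti m$ are tight. Therefore
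\begin{equation}\label{new}
\widehat w\in\cK_x,\qquad\varphi_o(\widehat w)=u_o.
\end{equation}

{\bf Step 3.} We compare probabilities. On $N_2$ we have $\widehat w=w+\xi$, where $\xi$ is determined by $\wti u-u$. The map from $\theta$ to $\widehat w|_{N_1}$ is affine, with a triangular $0$--$1$ matrix of bounded size and unit diagonal. Its range thus contains a cube from a grid whose mesh depends only on $\ve$ and $R$. Choose such a cube, and call the list $\nu$ consisting of $N_0,N_1,N_2,e_*,\xi$, and the cube the \emph{type} of the lever. There are at most $C_J$ types. Let $\cC_\nu$ be the product of the cube and $[\alpha-2\ve,\alpha-\ve]^{N_0}$.

For $y\in\cC_\nu$ and $r\in J'$, let $w^{\nu,y,r}$ equal $y$ on $N_0\cup N_1$, $r$ on $e_*$, $w+\xi$ on $N_2$, and $w$ elsewhere. Let $\cK_x'$ be the part of $\cK_x$ on which all edges meeting $B'$ have weights in $J'$. For each $y$ the function $r\mapsto\varphi_o(w^{\nu,y,r})$ is $1$-Lipschitz. By \eqref{new}, it attains the height of every lever of type $\nu$ at a point where $w^{\nu,y,r}\in\cK'_x$. Hence
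\[
|T_x|\,1_{\{x\text{ is $J$-good}\}}\leq\sum_\nu\frac1{|\cC_\nu|}\int_{\cC_\nu}\int_{J'}1_{\cK'_x}(w^{\nu,y,r})\,dr\,dy.
\]
Now take expectations, and use that $\rho$ is bounded above on $\bbR$ and bounded below on $J'$.
\end{proof}

A lasso has only one knot, and this forces it to be short.

\begin{theorem}\label{local}
For every $A>0$ there is $C_A$ such that the following holds whenever $k\geq1$ and $B(o,2k)\subset\Lambda$.

$(i)$ The probability $p(k)$ that an active lasso from $o$ leaves $B(o,k)$ is at most $C_Ak^{-A}$.

$(ii)$ The probability that the path of some odd lever from $o$ of height less than $\varphi_o$ leaves $B(o,k)$ is at most $C_A|\Lambda|k^{-A}$.
\end{theorem}

\begin{proof}
Let $k$ be a large integer with $B(o,6k)\subset\Lambda$, and put $\cA:=B(o,3k)\setminus B(o,2k)$. The active lasso is almost surely unique, so
\begin{equation}\label{sumrule}
\sum_{x\in\cA}\bbP(\cK_x)\leq Cp(k).
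\end{equation}
Since $R$ does not depend on $J$, we can make the probability that a vertex is not $J$-good as small as we wish. These events are independent for vertices more than $2R$ apart. By a union bound over paths and their subsets, we can thus fix $J$ so that, outside an event of probability $Ck^de^{-k}$, every path of $k$ vertices in $\cA$ has at least $3k/4$ vertices that are $J$-good. Any path from $o$ that leaves $B(o,3k)$ contains $k$ consecutive vertices in $\cA$.

{\bf Step 1.} For $x\in\cA$,
\begin{equation}\label{pass}
\bbP(x\text{ is $J$-good and lies on the active lasso})\leq C\,\bbP(\cK_x).
\end{equation}
Suppose $x$ lies on the lasso and is not its knot. Then there is a lever from $o$ to $x$ of height $\varphi_o$ whose path and cover both avoid some edge $e\ni x$ of the lasso. If $x$ is on the path of the lasso, take the initial segment and let $e$ be the next edge; what remains is a lasso and can be covered. If $x$ is on the cycle, reach it along the arc that leaves an even number of vertices, pair those, and let $e$ be the other cycle edge at $x$. This lever survives when $w_e$ is lowered.

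Choose a compact interval $J_1\subset\cI$ containing $J$, with $\min J_1<\min J$. Fix $e\ni x$ and all weights other than $w_e$. As a function of $w_e$, $\varphi_o$ has at most five linear pieces. At generic points where the above situation occurs, its slope has modulus at least $1/2$. So the set of such $w_e\in J$ has measure at most $10|T_x(w')|$, where $w'$ is obtained by replacing $w_e$ with any number in $[\min J_1,\min J]$. Average over this number and over the other weights, and apply Theorem \ref{surgery} with $J_1$. This gives \eqref{pass}.

{\bf Step 2.} Summing \eqref{pass} over $\cA$ and using \eqref{sumrule}, we obtain
\[
p(3k)\leq Ck^{-1}p(k)+Ck^de^{-k}.
\]
Thus $(i)$ for an exponent $A$ implies $(i)$ for $A+1$. The case $A=0$ is trivial.

{\bf Step 3.} Suppose that an odd lever of height less than $\varphi_o$ leaves $B(o,3k)$. Outside the exceptional event, its path visits a $J$-good $x\in\cA$ after an odd number of steps. The initial segment defines an odd lever of the same height, so $0<D_x\leq|T_x|$ by Theorem \ref{hung}.

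By \eqref{weight}, near a generic point $D_x=\sum c_e(w_e-h)$ with $c_e\in\frac12\bbZ$. If $D_x\neq0$, some $c_e$ is nonzero. Along each coordinate line $D_x$ has at most nine linear pieces. Summing over $e$, we get $\bbP(0<D_x<\ve)\leq C|\Lambda|\ve$. By Markov's inequality, Theorem \ref{surgery}, and \eqref{sumrule}, the probability in question is at most
\[
Ck^de^{-k}+Ck^d|\Lambda|\ve+C\ve^{-1}p(k).
\]
Take $\ve=k^{-A-d}$ and use $(i)$.
\end{proof}

We can now construct a gauge in which every long path has large total slack.

\begin{theorem}\label{gauge}
Let $A>0$ and $\Lambda=B(o,2L)$, with $L\geq L_0(A)$. With probability at least $1-L^{-A}$, there is an optimal gauge $u$ such that $u\geq-L^{1/4}$ on $B(o,L+1)$, and every path in $\Lambda$ from $o$ to a vertex at distance at least $L$ has total slack at least $L^{1/2}$.
\end{theorem}

\begin{proof}
Put $\ell:=\lfloor L^{1/(4(d+2)(8d+9))}\rfloor$, $\Delta:=\ell^{d+2}$, and $\delta:=\Delta^{-8d-8}$. Color $\Lambda$ with at most $C\ell^d$ colors so that distinct vertices within distance $\ell$ have different colors. List the vertices in order of increasing color, and let $u$ be the lexicographically largest optimal gauge.

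Since $u$ is an extreme point of the set of gauges, the vectors $\delta_p+\delta_q$ of its tight links span $\bbR^\Lambda$. For generic $w$ they are independent, since a rational relation among them gives the same relation among the numbers $w_e-h$. Hence each component of the graph of tight links contains exactly one cycle.

{\bf Step 1.} Outside an event of probability $o(L^{-A})$, all $|w_e|\leq\ell$ inside $\Lambda$, and neither event of Theorem \ref{local} occurs with $k=\ell$ for any starting vertex $y\in B(o,3L/2)$. The lower bound on $u$ then follows from Theorem \ref{lower}. We show that every tight component meeting $B(o,L)$ has diameter at most $\Delta$ in $\Gamma$.

Let $y\in B(o,3L/2)$. If $y$ is on an odd cycle of the optimal cover, this cycle is an active lasso. Otherwise its dimer defines an odd lever, and Theorem \ref{hung}$(i)$ applies. When there is an active lasso with gauge $u$, the cycle of the component of $y$ lies in $B(y,\ell)$. In the other case $u+\ve v$ is optimal and $u_y<\varphi_y$. So $v$ is supported in $B(y,\ell)$ and in the component of $y$. By lexicographic maximality, $v$ is nonzero at a vertex preceding $y$, which must have a smaller color.

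This can be repeated at most $C\ell^d$ times. Thus, for each $y\in B(o,5L/4)$, the unique cycle of its component lies in $B(y,C\ell^{d+1})$. The bound on the diameter follows, since components are connected.

{\bf Step 2.} Call an edge \emph{weak} if its slack lies in $(0,\delta)$. For every fixed set $S$ of edges,
\begin{equation}\label{weak}
\bbP(\text{all edges of $S$ are weak})\leq(C\delta^{1/4})^{|S|}.
\end{equation}
Indeed, let $\cB$ be a set of links whose vectors form a basis of $\bbR^\Lambda$, and let $u^\cB$ be the function that makes them tight. It depends only on their weights. The tight set of $u$ equals $\cB$ exactly when two conditions hold. First, all other links have positive slack for $u^\cB$. Second, there is no direction $v$ with $v_p+v_q\geq0$ on $\cB$ for which the vector $(-\sum_pv_p,v)$ is lexicographically positive.

The second condition does not involve the weights. Hence, given the tight set and its weights, the other edge weights are independent, with law $\rho$ conditioned on $w_{pq}<u_p+u_q$.

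Choose $w_*$ with $\bbP(w_e\leq w_*)=\sqrt\delta$. The conditional probability that $e$ is weak and $w_e>w_*$ is at most $C\delta/\sqrt\delta$. If all edges of $S$ are weak, then at least half have this property, or at least half have $w_e\leq w_*$. Each alternative has probability at most $2^{|S|}(C\sqrt\delta)^{|S|/2}$. This proves \eqref{weak}.

{\bf Step 3.} Let $n:=\lfloor L/(4\Delta)\rfloor$. Consider sequences of $n$ distinct edges, the first within distance $\Delta$ of $o$ and each of the others within distance $\Delta$ of its predecessor. There are at most $(C\Delta^d)^n$ of them. By \eqref{weak}, the probability that one of them has at least $n/2$ weak edges is at most $(C\Delta^d\delta^{1/8})^n\leq2^{-n}$.

Stop a path from $o$ when it first reaches distance $L$, and erase loops from the sequence of tight components it visits. By Step 1, at least $n$ connecting edges remain, and the first $n$ form a sequence as above. None of them is tight. Thus the total slack is at least $n\delta/2\geq cL^{3/4}\geq L^{1/2}$.
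\end{proof}

\section{Anderson Localization for the Random Hopping Operator}

From now on $s:=\sigma/(8\kappa)$, so that Theorems \ref{poly} and \ref{apriori} apply to all exponents up to $8s$.

\begin{theorem}\label{fm}
There are $\kappa_0,C,\mu>0$ such that for $\kappa\geq\kappa_0$ and all admissible $z$,
\begin{equation}\label{decay}
\bbE|G(x,y;z)|^s\leq Ce^{-\mu\dist(x,y)},\quad x,y\in\cV.
\end{equation}
\end{theorem}

\begin{proof}
Let $A:=16d+8$, $h:=\kappa^{-1}\log|z|$, and $\Lambda:=B(x,2L)$. We will choose $L$ first and $\kappa_0$ afterwards.

{\bf Step 1.} If $L$ is large, $\kappa\geq\kappa_0(L)$, and $\dist(x,p)\in\{L,L+1\}$, then
\begin{equation}\label{initial}
\bbE|G_\Lambda(x,p;z)|^{4s}\leq CL^{-A/2}.
\end{equation}
Since $\rho$ is bounded, there is $\gamma_L>0$, independent of $h$, with the following property. With probability at least $1-L^{-A}$, every nontrivial sum $\sum c_e(w_e-h)$ over the edges of $\Lambda$, with $c_e\in\{0,\pm1,\pm2\}$, has modulus at least $\gamma_L$. Assume this, and let $u$ be a gauge as in Theorem \ref{gauge}. Put
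\[
M_{qq'}:=e^{-\kappa(u_q+u_{q'})}(H_\Lambda-z)_{qq'}.
\]
On a link of slack $b$ we have $|M_{qq'}|=e^{-\kappa b}$, and the other entries vanish.

Let $m$ be the optimal cover of $\Lambda$. A permutation along links which uses the edge $e$ exactly $n_e$ times has total slack $\sum_e(2m_e-n_e)(w_e-h)$. If $n_e=2m_e$ for all $e$, the permutation arises from $m$ by orienting its cycles. As $M$ is symmetric, these permutations give equal terms of modulus one in $\det M$. Every other permutation has total slack at least $\gamma_L$. Hence $|\det M|\geq1-|\Lambda|!\,e^{-\kappa\gamma_L}\geq1/2$ for $\kappa\geq\kappa_0(L)$.

Each nonzero term of the $(x,p)$ cofactor contains a path between $x$ and $p$. Therefore
\[
|G_\Lambda(x,p;z)|=e^{-\kappa(u_x+u_p)}|(M^{-1})_{xp}|\leq2|\Lambda|!\,e^{\kappa(2L^{1/4}-L^{1/2})}\leq e^{-\kappa L^{1/3}}.
\]
On the excluded event, of probability at most $2L^{-A}$, we use the Cauchy--Schwarz inequality and Theorem \ref{apriori}. This proves \eqref{initial}.

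{\bf Step 2.} Let $y\notin\Lambda$. Applying $H_\Lambda-z$ to the restriction of $G(\cdot,y)$ to $B(x,L)$, we get
\[
|G(x,y)|\leq\sum_{(p,q)}|G_\Lambda(x,p)|\,|t_{pq}|\,|G(q,y)|,
\]
where the sum is over oriented edges with exactly one end in $B(x,L)$. Let $G'$ be the Green's function obtained by replacing the $t_e$ inside $\Lambda$ by independent copies $t'_e$. It has the same law as $G$, and
\[
G(q,y)=G'(q,y)+\sum_{v,v'\in\Lambda,\ v\sim v'}G(q,v)(t'_{vv'}-t_{vv'})G'(v',y).
\]
Insert this in the previous bound, and use subadditivity of the $s$-th power. There are at most $CL^{2d}$ terms.

For a term containing $v,v'$, let $\cF$ be generated by the weights defining $G'$, except those inside $B(v,r_0)$. The weights of $H$ inside $\Lambda$ and inside $B(v,r_0)$ are independent of $\cF$, and so is $t'_{vv'}$. Apply the conditional H\"older inequality to
\[
|G_\Lambda(x,p)|^s,\quad|t_{pq}(t'_{vv'}-t_{vv'})|^s,\quad|G(q,v)|^s,\quad|G'(v',y)|^s.
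\]
By \eqref{initial}, the conditional $L^4$ norm of the first factor is at most $CL^{-A/8}$. Those of the next two are bounded, by Hypothesis \ref{hyp} and Theorem \ref{apriori}. Given $\cF$, the last factor depends on boundedly many variables. By \eqref{ratio} its conditional $L^4$ norm is at most $C\,\bbE(|G'(v',y)|^s\mid\cF)$. For the terms with $G'(q,y)$ we use independence directly. Altogether,
\[
\bbE|G(x,y)|^s\leq CL^{2d-A/8}\max_{v\in\Lambda}\bbE|G(v,y)|^s=\frac CL\max_{v\in\Lambda}\bbE|G(v,y)|^s.
\]
Here $C$ depends on neither $L$ nor $\kappa$. Fix $L\geq2C$ large enough for Step 1, iterate, and use Theorem \ref{apriori} at the last step.
\end{proof}

The next result replaces spectral averaging. We use the common scale of the hopping terms at one vertex in place of a random potential.

\begin{theorem}\label{second}
For $x\neq y$ and $z=E+i\eta$ with $\eta>0$,
\[
\eta\,\bbE|G(x,y;z)|^2\leq C|z|^{s-1}\,\bbE|G(x,y;z)|^s.
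\]
\end{theorem}

\begin{proof}
Let $G_r$ be the Green's function after all hopping terms at $x$ are multiplied by $\sqrt r$. Put $\psi:=G_{\cV\setminus\{x\}}H\delta_x$, $\Xi:=\langle H\delta_x,\psi\rangle$, and $b:=|\psi_y|$. The Schur complement formula gives
\[
|G_r(x,y)|=\frac{\sqrt r\,b}{|z+r\Xi|},\qquad\im\Xi=\eta\|\psi\|^2\geq\eta b^2.
\]
We claim that
\begin{equation}\label{avg}
\int_1^4\eta|G_r(x,y)|^2\,dr\leq\frac C{|z|}\min\big(1,|zG(x,y)|^2\big).
\end{equation}
If $|\Xi|\notin[|z|/8,2|z|]$, then $|z+r\Xi|$ is comparable to $|z|+|\Xi|$ for $1\leq r\leq4$. The claim then follows from $\eta\leq|z|$ and $\eta b^2\leq|\Xi|$. Otherwise we use
\[
|z+r\Xi|\geq\max\big(\eta(1+b^2),\,\big||z|-r|\Xi|\big|\big).
\]
The integral is then at most $C|z|^{-1}b^2/(1+b^2)$, and $b\leq3|zG(x,y)|$. This proves \eqref{avg}.

Let $\wti\bbE$ be the expectation in which the weights at $x$ have density $\wti\rho(w):=\frac c2e^{-c|w|}$. Then $\rho\leq C\wti\rho$, and a shift by $(\log r)/(2\kappa)$ changes $\wti\rho$ by a bounded factor. Hence
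\[
\eta\,\bbE|G(x,y)|^2\leq C\,\wti\bbE\int_1^4\eta|G_r(x,y)|^2\,dr\leq C|z|^{s-1}\,\wti\bbE|G(x,y)|^s.
\]
Finally, \eqref{ratio} holds for both densities, so $\wti\bbE|G(x,y)|^s\leq C\,\bbE|G(x,y)|^s$.
\end{proof}

Before completing the proof of the main theorem, we examine the window left out in part $(ii)$. The first statement below uses a twist of boundary conditions in the spirit of \cite{LSM}.

\begin{theorem}\label{bip}
Let all signs in \eqref{H} be positive, and let $\kappa\geq1$.

$(i)$ On a bipartite lattice, there are no $s\in(0,1)$ and $C,\mu>0$ for which \eqref{decay} holds for all $z=i\eta$, $0<\eta<1$.

$(ii)$ On $\bbZ^d$ with nearest-neighbor edges, the density of states measure of $[-e^{-a\kappa},e^{-a\kappa}]$ is at most $C/a$, with $C$ independent of $a$ and $\kappa$.
\end{theorem}

\begin{proof}
$(i)$ Consider the model on the torus $\bbZ^d/n\bbZ^d$, with $n$ large and odd. Let $H_\theta$ be the Hermitian matrix obtained by multiplying the hopping along each generator $g$ by $e^{i\theta\cdot g}$. Since the lattice is bipartite, for some $\theta$ all these factors equal $-1$. As $n^d$ is odd, $\det H_\theta$ must vanish for some $\theta\in\bbR^d$.

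Suppose \eqref{decay} holds. For each site $x$, copy the weights on the edges meeting $B(x,\ve n)$ to the infinite lattice, where $\ve$ is small and fixed, and extend them independently. Let $\psi_x$ be the restriction of the resulting $G(\cdot,x;ie^{-n})$ to that ball. By Markov's inequality and a union bound, with probability tending to one, $\|H_0\psi_x-\delta_x\|_{\ell^1}<1$ for all $x$. The same bound holds for $H_\theta$ and the functions $e^{-i\theta\cdot(p-x)}\psi_x(p)$. So every $H_\theta$ is invertible, which is a contradiction.

$(ii)$ Let $\Lambda$ be a cube of even side. It has a perfect matching, so the polynomial $\det H_\Lambda$ has a coefficient $\pm1$. The coefficients of $\det(H_\Lambda-i)$ are bounded by $C^{|\Lambda|}$. By \eqref{ratio} and Jensen's inequality, the eigenvalues $E_j$ of $H_\Lambda$ satisfy
\[
\bbE\sum_j\log\frac{|E_j-i|}{|E_j|}\leq C\kappa|\Lambda|.
\]
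All terms are positive, and those with $|E_j|<2e^{-a\kappa}$ exceed $a\kappa/4$. Now let $\Lambda$ increase to $\bbZ^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\kappa\geq\kappa_0$; constants may now depend on $\kappa$. In both parts of the theorem, $E+i\eta$ is admissible for all $E\in\Sigma$ and $\eta>0$. Let $P_E$ be the orthogonal projection onto $\ker(H-E)$. For $T\geq1$ and a continuous function $0\leq\chi\leq1$ with compact support in $\Sigma\cap(-T,T)$, put
\[
K_\eta(x,y):=\frac\eta\pi\int\chi(E)|G(x,y;E+i\eta)|^2\,dE.
\]
The spectral theorem gives $\sum_yK_\eta(x,y)\leq1$ and, as $\eta\downarrow0$,
\[
K_\eta(x,y)\to\sum_E\chi(E)|P_E(x,y)|^2,\qquad\sum_yK_\eta(x,y)\to\langle\delta_x,\chi(H)\delta_x\rangle.
\]
Since $|E|^{s-1}$ is integrable at zero, Theorems \ref{fm} and \ref{second} yield
\begin{equation}\label{K}
\bbE K_\eta(x,y)\leq CT^se^{-\mu\dist(x,y)}
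\end{equation}
uniformly in $\eta$. We may therefore exchange the limit with the sum over $y$ after taking expectations. This gives
\[
\bbE\langle\delta_x,\chi(H)\delta_x\rangle=\bbE\sum_E\chi(E)P_E(x,x).
\]
Letting $\chi$ increase to $1_\Sigma$, we see that almost surely no spectral measure has a continuous part in $\Sigma$.

The eigenvalues with $|E|\geq T$ contribute at most $\min(1,T^{-2}\|H\delta_x\|^2)$ to $\sum_E|P_E(x,y)|^2$, and this has expectation at most $CT^{-s}$. Taking $T^s=e^{\mu\dist(x,y)/2}$ in \eqref{K}, we obtain
\[
\bbE\sum_{E\in\Sigma}|P_E(x,y)|^2\leq Ce^{-\mu\dist(x,y)/2}.
\]
Now use $P_E=P_E^2$, the Cauchy--Schwarz inequality, and polynomial growth:
\[
\bbE\sum_{E\in\Sigma}|P_E(x,y)|\leq C\sum_{v\in\cV}e^{-\mu(\dist(x,v)+\dist(v,y))/4}\leq Ce^{-\mu\dist(x,y)/8}.
\]
This implies \eqref{dyn}. It also shows that, almost surely, $P_E\delta_x$ decays exponentially for all $E\in\Sigma$ and $x\in\cV$. These vectors span a dense subspace of each eigenspace, and the Gram--Schmidt procedure produces the required basis.
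\end{proof}

\end{document}
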